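\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Limit Law for Direct Paths\\ in the Temporal Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the $n$-dimensional hypercube i.i.d.\ continuous weights, and count the shortest paths from a vertex to its antipode along which the weights increase. Eide, G\"osgens and Pra\l{}at proved that this number converges in distribution to a Poisson variable whose random parameter is the product of two independent standard exponentials. We give a short, elementary and self-contained proof. The Poisson law appears when we reveal all weights except those in a single level, which leaves a sum of independent indicators. Its parameter is identified by an upper bound on a second moment and a lower bound on a conditional first moment.
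\end{abstract}

\section{Introduction}

A \emph{temporal graph} is a graph whose edges carry real weights, thought of as the times at which they can be crossed. A path is \emph{accessible} if its weights increase from start to finish. When the weights are random, the first questions are whether accessible paths exist and how many there are. See~\cite{BKL,CRRZ} for results on accessible paths in Erd\H{o}s--R\'enyi graphs.

This paper concerns the number $X_n$ of accessible shortest paths from a vertex of the $n$-dimensional hypercube to its antipode, when the edge weights are i.i.d.\ and continuous. Each of the $n!$ candidates is accessible with probability $1/n!$, so $\E[X_n]=1$. Answering a question of Lugosi, Eide, G\"osgens and Pra\l{}at~\cite{EGP} showed that $X_n$ converges in distribution to $\mathrm{Poi}(ZZ')$, where $Z$ and $Z'$ are independent exponential variables of rate $1$.

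The product $ZZ'$ had appeared in two related models. Berestycki, Brunet and Shi~\cite{BBS} found it in the scaling limit of the number of accessible paths when the weights sit on the vertices, a model whose threshold is due to Hegarty and Martinsson~\cite{HM}. Kistler, Schertzer and Schmidt~\cite{KSS} found it in the extremal process of oriented first-passage percolation, following work of Fill and Pemantle~\cite{FP}.

The only earlier proof of the limit law for $X_n$ that we know is the one in~\cite{EGP}. Like~\cite{KSS}, it conditions on the levels near the two ends of the cube and applies the Chen--Stein method. It finds the Poisson parameter by coupling two trees of growing depth and degree to infinite trees, taking a martingale limit, and solving a distributional fixed-point equation. Our proof needs none of these steps. We condition on everything except one level, which gives exact independence, and we only meet trees of bounded size, whose probabilities we compute directly. We still need the second moment, but a product bound replaces the case analysis of~\cite[Appendix~A]{EGP} by two short sums.

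\subsection{Notation}

The vertices of the hypercube are the subsets of $[n]=\{1,\dots,n\}$. For $a\notin v$, the edge from $v$ up to $v\cup\{a\}$ has \emph{direction} $a$ and \emph{level} $|v|+1$. A path is \emph{direct} if all its steps go up, so for $u\subseteq u'$ there are $(|u'|-|u|)!$ direct paths from $u$ to $u'$. Let $\Pi$ be the set of direct paths from $\emptyset$ to $[n]$; then $X_n$ is the number of accessible paths in $\Pi$. Only the order of the weights $W(e)$ matters, so we take them uniform on $[0,1]$ and ignore ties. Throughout, $n$ is large, and asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

\subsection{Main result}

\begin{theorem}[Eide, G\"osgens and Pra\l{}at~\cite{EGP}]\label{thm:main}
Let $Z,Z'$ be independent $\mathrm{Exp}(1)$ variables. For every integer $x\ge0$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\P(X_n=x)=\E\left[e^{-ZZ'}\frac{(ZZ')^x}{x!}\right]
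=\sum_{k=0}^x\binom xk\frac{\delta-\sum_{r=0}^{k-1}(-1)^rr!}{k!},
\end{equation}
where $\delta=\int_0^\infty\frac{e^{-z}}{1+z}\,dz$ is the Gompertz constant.
\end{theorem}

\subsection{Proof overview}

Call the edges of level $\lceil n/2\rceil$ \emph{middle edges}, and let $\F_n$ be the $\sigma$-field generated by the weights of all other edges. Let $X_n^*$ be the number of middle edges that lie on an accessible path in $\Pi$, and put
\[
\Lambda_n=\E[X_n^*\mid\F_n].
\]
Every path in $\Pi$ has exactly one middle edge, so $X_n^*\le X_n$. The theorem follows from three lemmas, proved in Sections~\ref{sec:second}, \ref{sec:trees} and~\ref{sec:middle}. The first comes from counting pairs of paths.

\begin{lemma}\label{lem:second}
We have $\E[X_n^2]\le5+o(1)$ and $\E[X_n-X_n^*]=\bigO(1/n)$.
\end{lemma}

The second lemma describes the ends of the cube. Roughly, $A_{ij}$ is the event that $i$ vertices can be reached from $\emptyset$ very early, and $j$ vertices can still reach $[n]$ very late.

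\begin{lemma}\label{lem:trees}
Fix $p\in(0,1)$. There are pairwise disjoint events $A_{ij}=A_{ij}(n,p)$, $i,j\ge1$, such that for all fixed $i,j$ we have $A_{ij}\in\F_n$ for large $n$, and
\[
\P(A_{ij})\to p^2(1-p)^{i+j-2},\qquad \E[X_n\mid A_{ij}]\ge p^2ij-o(1).
\]
\end{lemma}

The third lemma says that $X_n$ is nearly $\mathrm{Poi}(\Lambda_n)$. Write $\varphi_x(\lambda)=e^{-\lambda}\lambda^x/x!$ for $\lambda\ge0$.

\begin{lemma}\label{lem:middle}
We have $\P(X_n=x)=\E[\varphi_x(\Lambda_n)]+\bigO(1/n)$ and $\E[\Lambda_n^2]\le4+o(1)$.
\end{lemma}

The point is that, for small $p$, the events $A_{ij}$ already account for almost all of the second moment $4=\E[(ZZ')^2]$. This leaves $\Lambda_n$ no room to depend on anything else.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $p\in(0,1)$. Let $G,G'$ be independent geometric variables, each equal to $i\ge1$ with probability $p(1-p)^{i-1}$. Define
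\[
Y_{n,p}=\sum_{i,j\le p^{-2}}p^2ij\,\mathbf 1_{A_{ij}},\qquad
Y_p=p^2GG'\,\mathbf 1_{\{G,G'\le p^{-2}\}}.
\]
These variables take values in a finite set that does not depend on $n$. By Lemma~\ref{lem:trees}, $Y_{n,p}$ converges in distribution to $Y_p$ and is $\F_n$-measurable for large $n$. Lemmas~\ref{lem:second} and~\ref{lem:trees} then give
\[
\E[\Lambda_nY_{n,p}]=\E[X_n^*Y_{n,p}]=\E[X_nY_{n,p}]-o(1)\ge\E[Y_p^2]-o(1).
\]
Expanding the square and using Lemma~\ref{lem:middle}, we get
\[
\E[(\Lambda_n-Y_{n,p})^2]\le4-\E[Y_p^2]+o(1).
\]
The function $\varphi_x$ takes values in $[0,1]$, and it is $1$-Lipschitz because $\varphi_x'=\varphi_{x-1}-\varphi_x$, where $\varphi_{-1}=0$. So by Lemma~\ref{lem:middle} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:close}
\limsup_{n\to\infty}\bigl|\P(X_n=x)-\E[\varphi_x(Y_p)]\bigr|\le\bigl(4-\E[Y_p^2]\bigr)^{1/2}.
\end{equation}
Now let $p\to0$. Since $\P(pG>z)=(1-p)^{\lfloor z/p\rfloor}\to e^{-z}$ for $z\ge0$ and $\P(G>p^{-2})\le p$, the variable $Y_p$ converges in distribution to $ZZ'$. Hence $\E[\varphi_x(Y_p)]\to\E[\varphi_x(ZZ')]$. By Fatou's lemma, $\liminf\E[Y_p^2]\ge\E[(ZZ')^2]=4$, so the right side of~\eqref{eq:close} tends to $0$. This proves the first equality in~\eqref{eq:main}. The second is a calculus identity, checked in Appendix~\ref{sec:limit}.
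\end{proof}

Several ingredients are borrowed. The picture of one tree at each end, each contributing an exponential factor, is that of~\cite{BBS,KSS,EGP}. The idea of showing in $L^2$ that the ends determine a path count is used in~\cite{BBS}; it is also the principle behind the small subgraph conditioning method of Robinson and Wormald~\cite{RW} and Janson~\cite{Janson}. Sorting pairs of paths by their overlap goes back at least to~\cite{FP}. The pair probability~\eqref{eq:pair} and the calculation in the appendix are from~\cite{EGP}, and we include their proofs.

\section{The second moment}\label{sec:second}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
A \emph{gap} of a pair $(\pi,\pi')\in\Pi^2$ is a maximal interval of levels at which $\pi$ and $\pi'$ use different edges. The paths enter a gap at a common vertex and leave it at a common vertex, so every gap has length at least $2$.

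Fix a family of gaps, with lengths $a_1,\dots,a_g$ and total length $m$. At most $n!\prod_ra_r!$ pairs have exactly these gaps. Such a pair uses $n+m$ edges. To order these edges so that both paths increase, we only have to choose how the two paths interleave within each gap. Therefore
\begin{equation}\label{eq:pair}
\P(\pi\text{ and }\pi'\text{ are accessible})=\frac1{(n+m)!}\prod_{r=1}^g\binom{2a_r}{a_r}.
\end{equation}
Since $(n+1)\cdots(n+m)\ge\prod_r\bigl((n+1)\cdots(n+a_r)\bigr)$, the expected number of accessible pairs with these gaps is at most
\begin{equation}\label{eq:product}
\frac{n!}{(n+m)!}\prod_{r=1}^g\frac{(2a_r)!}{a_r!}\le\prod_{r=1}^gq_{a_r},
\end{equation}
where
\[
q_a=\frac{n!\,(2a)!}{(n+a)!\,a!}=\prod_{k=1}^a\frac{a+k}{n+k}=\prod_{k=1}^{n-a}\frac{a+k}{2a+k}.
\]

Call an interval $J\subseteq[n]$ \emph{short} if $2\le|J|\le n/2$ and \emph{long} if $|J|>n/2$. For $a\le n/2$, each factor in the first product for $q_a$ is at most $2a/(n+a)\le\min\{2a/n,\,2/3\}$. Thus
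\[
S:=\sum_{J\text{ short}}q_{|J|}\le n\sum_{a\ge2}\left(\frac{2a}n\right)^2\left(\frac23\right)^{a-2}=\bigO(1/n).
\]
For $a=n-s>n/2$, the second product has $s$ factors. Each is at most $n/(n+a)\le2/3$, and each tends to $1/2$ if $s$ is fixed. By dominated convergence,
\[
L:=\sum_{J\text{ long}}q_{|J|}=\sum_{0\le s<n/2}(s+1)q_{n-s}\to\sum_{s\ge0}\frac{s+1}{2^s}=4.
\]
A pair has at most one long gap, so summing~\eqref{eq:product} over all families of gaps gives
\[
\E[X_n^2]\le(1+L)\prod_{J\text{ short}}(1+q_{|J|})\le(1+L)e^S=5+o(1).
\]
Finally, $X_n-X_n^*$ is at most the number of pairs of distinct accessible paths with the same middle edge. Such a pair has at least one gap, and all its gaps are short. Summing~\eqref{eq:product} over these families gives $\E[X_n-X_n^*]\le e^S-1=\bigO(1/n)$.
\end{proof}

\section{The two trees}\label{sec:trees}

On the time scale $1/n$, each vertex reached from $\emptyset$ reaches new vertices at rate about $1$. This is a Yule process, whose size at a fixed time is well known to be geometric. We obtain this law directly in the cube, for both ends at once.

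\begin{proof}[Proof of Lemma~\ref{lem:trees}]
Let $c=\log(1/p)$ and $\eps=c/n$. Let $\T$ be the union of the accessible direct paths that start at $\emptyset$ and have all weights below $\eps$. Let $\T'$ be the union of those that end at $[n]$ and have all weights above $1-\eps$. Paths of length zero are included. Define $A_{ij}$ as the event that $\T$ has $i-1$ edges, $\T'$ has $j-1$ edges, and these edges have $i+j-2$ different directions. These events are disjoint.

Every cycle in the cube repeats a direction. So on $A_{ij}$, the graphs $\T$ and $\T'$ are trees with $i$ and $j$ vertices, rooted at $\emptyset$ and $[n]$. As they share no direction, $u\subseteq u'$ for all vertices $u$ of $\T$ and $u'$ of $\T'$.

Let $(T,T')$ be a possible value of $(\T,\T')$ on $A_{ij}$. For a vertex $v$ of $T$, let $w_v$ be the weight of the edge of $T$ that leads up to $v$, with $w_\emptyset=0$. Then $\T=T$ if and only if
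\begin{enumerate}
\item[(a)] the weights on $T$ are below $\eps$ and increase away from the root, and
\item[(b)] for each vertex $v$ of $T$, no edge outside $T$ that goes up from $v$ has its weight in $(w_v,\eps)$.
\end{enumerate}
These conditions involve only the first $i$ levels. The event $\T'=T'$ has the mirror-image description, which involves only the last $j$ levels. Hence, for large $n$, the two events are independent and $A_{ij}\in\F_n$.

\medskip\noindent\emph{The probability of $A_{ij}$.}
List the edges of $\T$ by increasing weight and those of $\T'$ by decreasing weight. On $A_{ij}$, the $r$th edge in either list is attached to one of the $r$ vertices already in its tree, and it may have any unused direction. So the number of possible pairs of lists is
\begin{equation}\label{eq:lists}
(i-1)!\,(j-1)!\,\frac{n!}{(n-i-j+2)!}\sim(i-1)!\,n^{i-1}\cdot(j-1)!\,n^{j-1}.
\end{equation}
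Fix a list for $\T$, write its weights as $t_1/n<\dots<t_{i-1}/n$, and put $t_0=0$. Condition (b) concerns between $n-i$ and $n$ edges at each vertex. Thus the probability of this list is
\[
\frac1{n^{i-1}}\int_{0<t_1<\dots<t_{i-1}<c}\ \prod_{r=0}^{i-1}\left(1-\frac{c-t_r}n\right)^{n-\bigO(1)}dt_1\cdots dt_{i-1}
\sim\frac{p(1-p)^{i-1}}{(i-1)!\,n^{i-1}},
\]
uniformly over lists. Indeed, the integrand converges uniformly to $p\prod_{r=1}^{i-1}e^{t_r-c}$, which is symmetric in its variables, and $\int_0^ce^{t-c}\,dt=1-p$. The same holds for $\T'$ with $j$ in place of $i$. Multiplying the two probabilities by~\eqref{eq:lists} gives $\P(A_{ij})\to p^2(1-p)^{i+j-2}$.

\medskip\noindent\emph{The conditional mean.}
Condition on $(\T,\T')=(T,T')$ and on the weights of both trees. By (b) and its mirror image, the other weights remain independent, and each is uniform on a subset of $[0,1]$ that contains $[\eps,1-\eps]$. In particular, each has density at least $1$ on that interval.

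Take vertices $u$ of $T$ and $u'$ of $T'$, and let $d=|u'|-|u|\ge n-i-j$. Any given edge lies on at most $(d-1)!$ of the $d!$ direct paths from $u$ to $u'$. So at least $(1-\frac{i+j}d)\,d!$ of these paths use no tree edge. Each of them is accessible with all weights in $[\eps,1-\eps]$ with conditional probability at least $(1-2\eps)^d/d!$. In that case it extends through the two trees to an accessible path in $\Pi$. No path in $\Pi$ arises twice, because the part from $u$ to $u'$ consists of exactly its edges with weights in $[\eps,1-\eps]$. Summing over the $ij$ pairs $(u,u')$, we obtain
\[
\E[X_n\mid A_{ij}]\ge(1-o(1))\,ij\,(1-2\eps)^n=p^2ij-o(1).\qedhere
\]
\end{proof}

\section{The middle level}\label{sec:middle}

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
For a middle edge $e$, let $I_e$ be the indicator that $e$ lies on an accessible path in $\Pi$, and let $\lambda_e=\E[I_e\mid\F_n]$. Then $X_n^*=\sum_eI_e$ and $\Lambda_n=\sum_e\lambda_e$. Once the weights outside the middle level are fixed, $I_e$ is a function of $W(e)$ alone. So the $I_e$ are conditionally independent given $\F_n$. We claim that
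\begin{equation}\label{eq:squares}
\sum_e\E[\lambda_e^2]\le\frac2{n+1}.
\end{equation}
Let $U_1<U_2$ be two new independent uniform variables, sorted. Then $\E[\lambda_e^2]$ is the probability that $e$ lies on an accessible path in $\Pi$ both when $W(e)$ is replaced by $U_1$ and when it is replaced by $U_2$. In that case, follow the first of these paths up to $e$ and the second one after $e$. This gives a path in $\Pi$ through $e$ whose sequence of weights becomes increasing when $W(e)$ is replaced by the two terms $U_1,U_2$. For a given path this has probability $2/(n+1)!$. Summing over $e$ and the paths through $e$, which number $n!$ in total, proves~\eqref{eq:squares}.

A Bernoulli variable with mean $\lambda$ can be coupled to a $\mathrm{Poi}(\lambda)$ variable so that they differ with probability $\lambda(1-e^{-\lambda})\le\lambda^2$. Doing this independently for each $e$, given $\F_n$, yields Le Cam's inequality~\cite{LeCam}:
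\[
\bigl|\P(X_n^*=x\mid\F_n)-\varphi_x(\Lambda_n)\bigr|\le\sum_e\lambda_e^2.
\]
The first assertion follows by taking expectations, since $\P(X_n\ne X_n^*)=\bigO(1/n)$ by Lemma~\ref{lem:second}. For the second, conditional independence, \eqref{eq:squares} and Lemma~\ref{lem:second} give
\[
\E[\Lambda_n^2]=\E[X_n^*(X_n^*-1)]+\sum_e\E[\lambda_e^2]\le\E[X_n(X_n-1)]+\frac2{n+1}\le4+o(1).\qedhere
\]
\end{proof}

\appendix

\section{The explicit formula}\label{sec:limit}

We check the second equality in~\eqref{eq:main}, following~\cite[Appendix~C]{EGP}. Let $\mu_k=\E[(1+Z)^{-k-1}]$. Integrating out $Z'$ and writing $\frac Z{1+Z}=1-\frac1{1+Z}$, we get
\[
\E[\varphi_x(ZZ')]=\E\left[\frac{Z^x}{(1+Z)^{x+1}}\right]=\sum_{k=0}^x\binom xk(-1)^k\mu_k.
\]
We have $\mu_0=\delta$, and integration by parts gives $k\mu_k=1-\mu_{k-1}$ for $k\ge1$. By induction,
\[
(-1)^kk!\,\mu_k=\delta-\sum_{r=0}^{k-1}(-1)^rr!,
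\]
which turns the sum above into the one in~\eqref{eq:main}.

\end{document}
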